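\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Flux-Across-Surfaces Theorem with a Detector:\\ Tracks of Dirac Particles in a Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We couple $N$ Dirac particles in an arbitrary, possibly entangled, scattering state to a distant chamber containing a macroscopic number of randomly placed quantum atoms. The whole system evolves unitarily. The wavelength is small compared with an atom, but the excitation probability in a collision need not be small. We prove that the excited atoms form $N$ straight tracks, distributed according to the outgoing momenta. We determine the limiting law of this record, also when the collisions are numerous enough to slow the particles down. As a consequence the chamber registers the places and times predicted by the flux-across-surfaces theorem. This gives a nonperturbative solution of Mott's problem and a microscopic derivation of the detection statistics of scattering theory.
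\end{abstract}

\section{Introduction}

A scattering experiment delivers marks in a piece of matter, while scattering theory delivers the momentum distribution $|\widehat\psi_{\rm out}|^2$ of the outgoing wave. The usual link between the two is the flux-across-surfaces theorem, proposed by Combes, Newton and Shtokhamer \cite{CNS}. It identifies the time-integrated flux through a distant piece of a sphere with the weight that $|\widehat\psi_{\rm out}|^2$ gives to the corresponding cone. It was proved for Schr\"odinger operators in \cite{DDGZ,AP,TDM} and for a Dirac particle by D\"urr and Pickl \cite{DP}. Several particles are discussed in \cite{DT,DKMR}.

In these theorems the detector does not enter the Hamiltonian. Kaimal and Tumulka \cite{KT} recently obtained the same statistics from two effective descriptions of a detector, an imaginary potential and repeated position measurements. They ask for a derivation in which the detector is a quantum many-body system.

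This is closely tied to Mott's question \cite{Mott} of why a spherical wave leaves a straight track in a cloud chamber. Mott argued with two atoms in second order perturbation theory. Dell'Antonio, Figari and Teta \cite{DFT} made that calculation rigorous for two oscillators; see \cite{FT} for further models. Tracks have also been derived from a postulated sequence of approximate position measurements \cite{BBFF,BFF}. For many random scatterers without internal structure, which keep no record, Eng and Erd\H{o}s \cite{EE} derived the linear Boltzmann equation. We know of no earlier rigorous derivation of the record in a macroscopic gas from the unitary dynamics. Here we give one in Mott's regime of short wavelength, and so answer both questions.

We set $\hbar=c=m=1$. The particles have the Hamiltonian
\[
H=\sum_{i=1}^N\big(\boldsymbol\alpha^{(i)}\cdot p_i+\beta^{(i)}+V^{(i)}(x_i)\big)+\sum_{i<j}V_{ij}(x_i-x_j)
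\]
on $L^2(\R^3;\mathbb C^4)^{\otimes N}$, where $\boldsymbol\alpha,\beta$ are the Dirac matrices.

\medskip\noindent{\bf Condition A.} $V$ and $V_{ij}$ are bounded Hermitian matrix functions. For some $\mu>0$ and real $c_0,c_{ij}$ we have, as $|x|\to\infty$,
\[
V(x)=c_0|x|^{-1}+O(|x|^{-1-\mu}),\qquad V_{ij}(x)=c_{ij}|x|^{-1}+O(|x|^{-1-\mu}).
\]

Put $\omega(k)=\sqrt{k^2+1}$, $v(k)=k/\omega(k)$, $\hat k=k/|k|$ and
\[
I(y_1,\dots,y_N)=\sum_i\frac{c_0}{|y_i|}+\sum_{i<j}\frac{c_{ij}}{|y_i-y_j|}.
\]
By Cook's method (cf.\ \cite{DV,Thaller}) the wave operator
\[
\Omega_+=\lim_{t\to\infty}e^{itH}\exp\Big(-it\sum_j\omega(p_j)-i\log t\;I\big(v(p_1),\dots,v(p_N)\big)\Big)
\]
exists on the states in which every particle has positive free energy. A \emph{scattering state} is a unit vector $\psi=\Omega_+\psi_{\rm out}$. No smoothness or decay is required. We write $dP_\psi=|\widehat\psi_{\rm out}(k)|^2d^{3N}k$.

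An atom has a separable Hilbert space $\mathcal K$ and a Hamiltonian $h$. A particle at relative position $z$ acts on it by an operator $w(z)$.

\medskip\noindent{\bf Condition B.} The operator $h\ge0$ is bounded, and $h\zeta_0=0$ for a unit vector $\zeta_0$. The function $w$ is smooth in norm, is supported in $|z|<1$, and has bounded self-adjoint values. The atom is isotropic: for every rotation $Q$ there is a unitary $\pi_Q$ which commutes with $h$, fixes $\zeta_0$ and satisfies $w(Qz)=\pi_Qw(z)\pi_Q^*$.

\medskip
There is no smallness condition on $w$. We call the atom \emph{excited} if it is found in the range of $\Pi=1-|\zeta_0\rangle\langle\zeta_0|$.

The chamber has size $R$ and a density profile $0\le n\in C_c^\infty(\R^3\setminus\{0\})$. The atoms have radius $1/\eps$, so that $L=\eps R$ is the size of the chamber in atomic radii. Let $\xi\subset\R^3$ be a Poisson process of intensity $\varrho\,n(a/L)\,d^3a$. We place an atom at $a/\eps$ for each $a\in\xi$. The total Hamiltonian and the state are
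\begin{equation}\label{total}
\mathbf H=H+\eps\sum_{a\in\xi}\Big(h_a+\sum_{i=1}^Nw_a(\eps x_i-a)\Big),\qquad
\Psi_t=e^{-it\mathbf H}\big(\psi\otimes\zeta_0^{\otimes\xi}\big).
\end{equation}
An index $a$ means that the operator acts on atom $a$. If lengths and times are measured in units of $1/\eps$, the atoms and the coupling are fixed and the particles have the large mass $1/\eps$. A straight line through the chamber meets of the order of $\nu=\varrho L$ atoms.

\medskip\noindent{\bf Condition C.} We let $\eps\to0$ in such a way that, for some fixed $M\ge1$,
\[
\eps^{-1/M}\le L\le\eps^{-M},\qquad\varrho\le M,\qquad
\nu\to\nu_0\in(0,\infty],\qquad\eps\nu\to\kappa\in[0,\infty).
\]

This covers dilute and dense media. It ranges from a few collisions to about $1/\eps$ collisions, where a particle loses a finite part of its energy. The model has limits: the atoms neither move nor interact with each other, the later amplification of the excitations is not described, and we do not treat wavelengths comparable to an atom.

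Section 2 states the theorem on tracks and its flux-across-surfaces form. Both are proved in Section 3. Three technical lemmas are proved in the Appendix.

The difficulty is that neither perturbation theory nor geometrical optics applies. The coupling is of order one and the number of collisions may diverge. For an $\alpha$-particle in air the wavelength is about $10^{-5}$ atomic diameters, and the track is about $10^8$ diameters long. The wave scattered by one atom is therefore diffracted over many diameters on its way through the chamber, and no single ray decides which atoms are hit. Instead of expanding the wave function, we compare the gas with the same gas containing one more atom. Lemmas \ref{add} and \ref{average} carry out this comparison and are the core of the proof.

\section{The Theorem}

We first describe one collision. For $v\ne0$ let $\zeta(z,v)\in\mathcal K$ solve
\begin{equation}\label{passage}
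i\,v\cdot\nabla_z\zeta(z,v)=(h+w(z))\,\zeta(z,v),\qquad\zeta(z,v)=\zeta_0\quad\text{if }z\cdot\hat v\le-1 .
\end{equation}
This is the state of an atom when a classical particle of velocity $v$ has reached the point $z$. For $b\perp v$ put $\zeta_b=\zeta(b+\hat v,v)$. The excitation cross section and the stopping cross section are
\[
\sigma(|v|)=\int_{b\perp v}\|\Pi\zeta_b\|^2\,d^2b,\qquad
\gamma(|v|)=\int_{b\perp v}\langle\zeta_b,h\zeta_b\rangle\,d^2b .
\]
They are the quantities of the impact parameter method \cite{Mott2}, and they are smooth in $|v|>0$.

The \emph{track} with initial momentum $k\ne0$ is the solution $y_k(s)$ of
\begin{equation}\label{track}
\dot y=v(p),\qquad\dot p=-\kappa\,n(y)\,\gamma(|v(p)|)\,\hat p
\end{equation}
with $y(0)=0$ and $p(0)=k$. It runs along the ray through $k$ and loses the energy $\kappa n\gamma$ per unit length, as in the theory of stopping power \cite{Bethe}. For $\kappa=0$ it is $y_k(s)=s\,v(k)$. We say that it \emph{stops} if $p(s)$ reaches $0$.

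\begin{lem}\label{cross}
\begin{description}
\item[(a)] With $\zeta=\zeta(z,v)$,
\[
\int\langle\zeta,i[w(z),\Pi]\zeta\rangle\,d^3z=|v|\,\sigma(|v|),\qquad
\int\langle\zeta,\nabla w(z)\zeta\rangle\,d^3z=\gamma(|v|)\,\hat v .
\]
\item[(b)] If $\Pi w(z)\zeta_0\ne0$ for some $z$, then the zeros of $\sigma$ are isolated.
\item[(c)] No track stops in finite time if $\kappa=0$, or if $h\ge E\,\Pi$ with $E>2\sup\|w\|$.
\end{description}
\end{lem}

Fix $T>0$. A track that does not stop in $[0,T]$ carries the measure
\[
\Lambda_k(f)=\int_0^Tf(y_k)\,n(y_k)\,\sigma(|\dot y_k|)\,|\dot y_k|\,ds .
\]
We inspect the system at time $TR$. Let $Y=(x_1,\dots,x_N)/R$ be the macroscopic positions of the particles, and let
\[
X=\{a/L:\ a\in\xi,\ \text{atom $a$ is excited}\}
\]
be the record. These observables commute. For given positions $\xi$ of the atoms, $\mathbf P_\xi$ denotes their joint distribution in the state $\Psi_{TR}$, and $\mathbf E_\xi$ the corresponding expectation. For $f\ge0$ put $f_\nu=\nu(1-e^{-f/\nu})$ and $f_\infty=f$.

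\begin{thm}\label{main}
Assume Conditions A, B and C. Let $\psi$ be a scattering state such that, for $P_\psi$-almost all $k=(k_1,\dots,k_N)$, none of the tracks $y_{k_i}$ stops in $[0,T]$. Then the following limits hold in probability with respect to $\xi$.
\begin{description}
\item[(i)] For every $d>0$,
\[
\mathbf P_\xi\big(\text{every point of $X$ is within distance $d$ of a segment }[0,Y_i]\big)\to1 .
\]
\item[(ii)] For $0\le f\in C_c^\infty(\R^3)$ and smooth $g$ which is bounded with all its derivatives,
\[
\mathbf E_\xi\Big[g(Y)\,e^{-\frac1\nu\sum_{y\in X}f(y)}\Big]\to
\int g\big(y_{k_1}(T),\dots,y_{k_N}(T)\big)\,e^{-\sum_i\Lambda_{k_i}(f_{\nu_0})}\,dP_\psi(k).
\]
\end{description}
\end{thm}

Part (ii) is the convergence of Laplace functionals, so it determines the limiting law. Draw $k$ according to $|\widehat\psi_{\rm out}|^2$. The particles then sit at the ends of the tracks $y_{k_i}$. If $\nu_0<\infty$, the excited atoms form a Poisson process of intensity $\nu_0\sum_i\Lambda_{k_i}$ on these tracks. If $\nu_0=\infty$, the measure $\nu^{-1}\sum_{y\in X}\delta_y$ becomes $\sum_i\Lambda_{k_i}$. This holds for a typical fixed arrangement of the atoms, so all of this randomness comes from the quantum state.

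\subsection{Flux-across-surfaces form of the theorem}

Suppose that the gas fills a spherical layer, $\{n>0\}=\{1<|y|<r\}$ with any $r>1$. For a subset $S$ of the unit sphere, let $E(T,S)$ be the projection, in the Heisenberg picture of (\ref{total}), onto the event that at time $TR$ some atom with direction in $S$ is excited. Let
\[
A(T,S)=\{k:\ \hat k_i\in S\text{ and }|v(k_i)|>1/T\text{ for some }i\}.
\]

\begin{thm}\label{fas}
Let the hypotheses of Theorem \ref{main} hold. Assume that $\nu_0=\infty$ and that $\Pi w(z)\zeta_0\neq0$ for some $z$. Let $0<T_1\le\dots\le T_m\le T$, and let $S_1,\dots,S_m$ have boundaries of measure zero. Then, in probability with respect to $\xi$,
\[
\big\|E(T_m,S_m)\cdots E(T_1,S_1)\,\Psi_0\big\|^2\to\int_{A(T_1,S_1)\cap\dots\cap A(T_m,S_m)}|\widehat\psi_{\rm out}(k)|^2\,d^{3N}k .
\]
\end{thm}

The left side is the probability of a coincidence in $m$ successive inspections of the detector. For $N=m=1$ the limit is
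\[
\int_S\int_{|v(k)|>1/T_1}|\widehat\psi_{\rm out}(k)|^2\,|k|^2\,d|k|\,d\Omega .
\]
As $T_1\to\infty$, this is the limiting flux through $RS$ that was computed in \cite{DP} in the absence of a detector.

\section{The proof}

\subsection{Heuristics}

A collision changes the momentum by about $\eps$. A wave which starts in a direction $e$ should therefore keep moving forward. If so, an atom has no influence on the wave that falls on it, however complicated this wave has been made by the other atoms. We can then integrate over the position of that atom with the incident wave held fixed. Geometrical optics is needed only for the time it takes to pass one atom. This gives a closed transport equation.

We run this argument for a modified dynamics in which \emph{every} wave moves forward. The transport equation then shows that the state stays, up to errors smaller than any power of $\eps$, in the region where nothing was modified. This lets us return to the Dirac equation.

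\subsection{Rescaling and symbols}

From now on lengths and times are measured in units of $1/\eps$. Thus $p=-i\eps\nabla_x$, and the macroscopic variables are $y=x/L$ and $s=t/L$. Up to Section \ref{several} we consider one particle without the potential $V$. Its generator is
\[
D^\xi=\eps^{-1}(\boldsymbol\alpha\cdot p+\beta)+\mathbf h+W,\qquad
\mathbf h=\sum_{a\in\xi}h_a,\qquad W(x)=\sum_{a\in\xi}w_a(x-a).
\]

A quantity is \emph{negligible} if it is $O(\eps^m)$ for every $m$. The sign $\doteq$ means equality up to negligible terms. Since $L\le\eps^{-M}$, such terms may be integrated over the chamber and over $t\le TL$. We write $O^*$ for a bound that holds up to a power of $|\log\eps|$, and we put $\eta=\eps+1/L$, which is at most $2\eps^{1/M}$.

Call a configuration \emph{regular} if no unit ball contains more than $|\log\eps|$ of its points. By the Poisson tail bound, $\xi$ is irregular with negligible probability. The same holds for $\xi+a=\xi\cup\{a\}$, uniformly in $a$. All estimates below are uniform over regular configurations. Auxiliary wave functions attached to irregular ones are set to zero. We write $\E$ for the average over $\xi$. The Mecke formula \cite[Theorem 4.1]{LP} states that, for integrable $\varphi$,
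\begin{equation}\label{mecke}
\E\sum_{a\in\xi}\varphi(a,\xi)=\varrho\int n(a/L)\,\E\,\varphi(a,\xi+a)\,d^3a .
\end{equation}

A \emph{symbol} is a smooth function of $(x,p)$ whose values are operators on the spin and the atoms, and which is $O^*(1)$ together with each of its derivatives. We say that $b$ has \emph{size} $\delta$ if $b/\delta$ is a symbol. $\Op$ denotes Weyl quantization. We use three standard facts, whose constants do not depend on the space in which the values act (\cite[Chapters 4 and 11]{Zw}, \cite[Appendix A]{Teufel}).
\begin{itemize}
\item $\|\Op(b)\|=O^*(1)$.
\item $\Op(b_1)\Op(b_2)$ is given to all orders in $\eps$ by the Moyal expansion. Its terms are supported in $\supp b_1\cap\supp b_2$.
\item Let $\tilde\omega(p)$ be real, with bounded derivatives of every positive order. For bounded $t$, the operator $e^{-it\tilde\omega/\eps}\Op(b)e^{it\tilde\omega/\eps}$ has an expansion with leading symbol $b(x-t\nabla\tilde\omega(p),p)$. All its terms are supported in the support of the leading one.
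\end{itemize}
To reach an error $O(\eps^m)$ we truncate these expansions at a high enough order, and constants may depend on $m$.

A \emph{cutoff} is a real scalar function $\chi(y,p)$ which is bounded with all derivatives, uniformly in the parameters. We write $\chi\succ\Sigma$ if $\chi=1$ on a neighbourhood of $\Sigma$ whose width is bounded below. Let $b$ be a symbol supported in $\{x\in A,\ (y,p)\in\Sigma\}$, let $A'$ be the $1$-neighbourhood of $A$, and let $\chi\succ\Sigma$. The first two facts give, for $\|\Phi\|\le1$,
\begin{equation}\label{local}
\langle\Phi,\Op(b)\Phi\rangle\doteq O^*(1)\,\|1_{A'}\Op(\chi)\Phi\|^2 .
\end{equation}

\subsection{The forward dynamics}

A symbol is \emph{local} if it is a finite sum of terms
\[
\eps^l\,c(p)\,W_1(x)\cdots W_j(x),\qquad W_i(x)=\sum_{a\in\xi}w^{i}_a(x-a),\qquad l\ge0,\ j\ge1 .
\]
Here $c$ is a spin matrix which is bounded with all derivatives, and the $w^i$ are smooth, operator valued and supported in the unit ball. Neither depends on $\xi$ or $\eps$. At a point $x$, a local symbol involves only the atoms within distance $1$, and it vanishes if there are none.

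Let $u(p):\mathbb C^2\to\mathbb C^4$ be the usual isometry onto the positive energy spinors. The next lemma is the Foldy--Wouthuysen iteration (\cite{FW}, see also \cite{Teufel}).

\begin{lem}\label{decouple}
There are a Hermitian local symbol $r$ and an isometry $J^\xi=u(p)+O^*(\eps)$ such that
\[
D^\xi J^\xi=J^\xi\big(\eps^{-1}\omega(p)+\mathbf h+W+\eps\Op(r)\big)+O(\eps/L).
\]
Up to a negligible error, $J^\xi$ is the quantization of a symbol.
\end{lem}

Fix $s_0\in(0,T)$ with $\supp n\subset\{|y|>2s_0\}$, and put $t_0=s_0L$. A \emph{cell} is a compact set $\mathcal C$ of points $(y,p)$ with $|y|<2s_0$ and the following property. For some unit vector $e$, all solutions of (\ref{track}) that start in $\mathcal C$ at time $s_0$ satisfy $e\cdot p>0$ on $[s_0,T]$. Let $\Gamma_s$ be the set that these solutions reach at time $s$.

The momenta occurring in the sets $\Gamma_s$ form a compact subset of the half-space $p_e:=e\cdot p>0$. Write $p=(p_\perp,p_e)$. Choose smooth maps $\vartheta(p_\perp)$ and $\lambda(p_e)$ which equal the identity for all $p$ near this subset, such that $\vartheta$ and $\lambda'$ have compact support, $0\le\lambda'\le1$ and $\inf\lambda>0$. Put
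\[
\tilde\omega(p)=\omega\big(\vartheta(p_\perp),\lambda(p_e)\big)+p_e-\lambda(p_e),\qquad\tilde v=\nabla\tilde\omega .
\]
Then $\tilde\omega=\omega$ near the sets $\Gamma_s$, the field $\tilde v$ is bounded with all derivatives, and
\begin{equation}\label{forward}
e\cdot\tilde v(p)\ge v_0>0\qquad\text{for all }p .
\end{equation}
Fix a cutoff $\theta$ supported in $\mathcal C$. The \emph{forward dynamics} is defined by
\[
K^\xi=\eps^{-1}\tilde\omega(p)+\mathbf h+W+\eps\Op(r),\qquad
\Phi_t^\xi=G_t^\xi\phi=e^{-i(t-t_0)K^\xi}\big(\Op(\theta)\phi\otimes\zeta_0^{\otimes\xi}\big).
\]
All estimates will be uniform in $t\in[t_0,TL]$ and in the unit vector $\phi\in L^2(\R^3;\mathbb C^2)$.

Let $\Theta_t(z,v)$ be the unitary operator on $\mathcal K$ determined by
\[
i\partial_t\Theta_t=\Theta_t\,e^{-ith}w(z-tv)e^{ith},\qquad\Theta_0=1 .
\]
Then $\Theta_te^{-ith}$ is the propagator of $h+w(z+t'v)$ from $t'=-t$ to $t'=0$. Put $\tau=7/v_0$. By (\ref{forward}) and (\ref{passage}),
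\begin{equation}\label{theta}
\Theta_\tau(z,\tilde v)\,\zeta_0=\zeta(z,\tilde v)\qquad\text{for }|z|\le3 .
\end{equation}

\begin{lem}\label{short}
For $|t|\le2\tau$,
\[
e^{-itK^\xi}\doteq\Op(b_t^\xi)\,e^{-it(\tilde\omega/\eps+\mathbf h)},
\]
where $b_t^\xi$ differs from $\bigotimes_{a\in\xi}\Theta_t(x-a,\tilde v(p))$ by a symbol of size $\eps$.
\end{lem}

\subsection{Adding one atom}

Let $B(a,\rho)$ denote the ball of radius $\rho$ about $a$ in the variable $x$.

\begin{lem}\label{add}
Let $a/L\in\supp n$. There is a symbol $S_a$, which differs from $\Theta_\tau(x-a,\tilde v(p))_a$ by a symbol of size $\eps$, such that
\[
1_{B(a,3)}\Phi_t^{\xi+a}\doteq1_{B(a,3)}\Op(S_a)\big(\Phi_t^\xi\otimes\zeta_0\big).
\]
\end{lem}

\noindent\emph{Proof.} For every regular configuration and every $z_0\in\R$ we have
\begin{equation}\label{noreturn}
1_{\{e\cdot x\le z_0+6\}}\,e^{-itK}\,1_{\{e\cdot x\ge z_0\}}\doteq0,\qquad\tau\le t\le TL .
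\end{equation}
For $t\le2\tau$ this follows from Lemma \ref{short}, after majorizing the indicators by smooth functions. Indeed, the free evolution increases $e\cdot x$ by at least $v_0\tau=7$, and $\Op(b_t)$ does not move supports. For larger $t$, divide $[0,t]$ into $O(L)$ intervals with lengths in $[\tau,2\tau]$ and iterate.

Extend $K^\xi$ to the space which includes atom $a$ by adding $h_a$. Then $\Phi^\xi_t\otimes\zeta_0$ evolves with $K^\xi$, and Duhamel's formula gives
\begin{multline*}
\Phi_t^{\xi+a}-e^{-i\tau K^{\xi+a}}e^{i\tau K^\xi}(\Phi_t^\xi\otimes\zeta_0)\\
=-i\int_{t_0}^{t-\tau}e^{-i(t-t')K^{\xi+a}}\big(K^{\xi+a}-K^\xi\big)(\Phi_{t'}^\xi\otimes\zeta_0)\,dt' .
\end{multline*}
Since $r$ is local, the symbol of $K^{\xi+a}-K^\xi$ is supported in $|x-a|\le1$. Up to a negligible error, the source term therefore lies in $e\cdot x\ge e\cdot a-2$. If $t\ge t_0+\tau$, it is propagated for a time at least $\tau$. By (\ref{noreturn}) the result is negligible in $B(a,3)$. If $t<t_0+\tau$, then $|t'-t_0|\le\tau$. In that case the source itself is negligible by Lemma \ref{short}, because $\mathcal C$ lies outside the chamber.

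Finally, Lemma \ref{short} gives $e^{-i\tau K^{\xi+a}}e^{i\tau K^\xi}\doteq\Op(b_\tau^{\xi+a})\Op(b_\tau^\xi)^*$. In the leading symbol of this product the factors of all atoms other than $a$ cancel. \hfill$\square$

\medskip
To count excitations we use the contraction
\[
Z^\xi=\prod_{a\in\xi}Z_a,\qquad Z_a=e^{-f(a/L)\Pi_a/\nu}=1-\nu^{-1}f_\nu(a/L)\,\Pi_a .
\]
It commutes with $\mathbf h$ and with all operators on the particle. We put
\[
\mathcal N_t(\chi)=\E\,\|\Op(\chi)\Phi_t^\xi\|^2 .
\]

\begin{lem}\label{average}
Let $\chi\succ\Sigma$, and write $\Phi=\Phi_t^\xi$.
\begin{description}
\item[(a)] If $b^\xi$ is a symbol supported in $\{\operatorname{dist}(x,\xi)\le1,\ (y,p)\in\Sigma\}$, then
\[
\E\,|\langle\Phi,\Op(b^\xi)\Phi\rangle|\doteq O^*(\varrho)\,\mathcal N_t(\chi).
\]
\item[(b)] Let $q(z,y,p)$ take values in the operators on $\mathcal K$. Assume that it is bounded with all derivatives and supported in $\{|z|\le1,\ (y,p)\in\Sigma\}$. Let $q_a=q(x-a,y,p)$ act on atom $a$, and put
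\[
\bar q(y,p)=\int\langle\zeta(z,\tilde v),q(z,y,p)\,\zeta(z,\tilde v)\rangle\,d^3z .
\]
Then
\[
\E\sum_{a\in\xi}\langle\Phi,\Op(q_a)Z^{\xi\setminus a}\Phi\rangle
\doteq\varrho\,\E\,\langle\Phi,\Op(n\bar q)Z^\xi\Phi\rangle+O^*(\varrho\eta)\,\mathcal N_t(\chi).
\]
\end{description}
\end{lem}

\noindent\emph{Proof.} (a) Choose $\chi'$ with $\chi'\succ\Sigma$ and $\chi\succ\supp\chi'$. By (\ref{local}) and (\ref{mecke}), the left side is bounded, up to negligible terms, by
\[
O^*(\varrho)\int n(a/L)\,\E\,\|1_{B(a,2)}\Op(\chi')\Phi_t^{\xi+a}\|^2\,d^3a .
\]
By Lemma \ref{add} and the support property of the Moyal expansion, the norm in the integrand is at most $O^*(1)\|1_{B(a,3)}\Op(\chi)\Phi\|$ plus a negligible term. The vector $\Phi$ does not depend on $a$, so integration over $a$ gives the claim.

(b) By (\ref{mecke}) and Lemma \ref{add}, the left side equals, up to negligible terms,
\[
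\varrho\int n(a/L)\,\E\,\big\langle\Phi\otimes\zeta_0,\ \Op(S_a)^*\Op(q_a)Z^\xi\Op(S_a)\,(\Phi\otimes\zeta_0)\big\rangle\,d^3a .
\]
The leading part of $S_a$ acts only on atom $a$ and so commutes with $Z^\xi$. By (\ref{theta}), the expectation of the operator in the state $\zeta_0$ of that atom has the symbol
\[
\langle\zeta(x-a,\tilde v),q_a\,\zeta(x-a,\tilde v)\rangle\,Z^\xi
\]
plus a symbol of size $\eps$ supported in $\supp q_a$. By (\ref{local}) the latter contributes $O^*(\eps)\|1_{B(a,2)}\Op(\chi)\Phi\|^2$, which we integrate over $a$ as before. The integral of the leading symbol against $n(a/L)$ is $n(y)\bar q\,Z^\xi$ plus a symbol of size $1/L$ supported in $\Sigma$. We apply (\ref{local}) once more. \hfill$\square$

\subsection{The track of one particle}

Define
\[
\mathcal L_f=\partial_s+\tilde v\cdot\nabla_y-\eps\nu\,n(y)\,\gamma(|\tilde v|)\,\frac{\tilde v}{|\tilde v|}\cdot\nabla_p-n(y)f_\nu(y)\,|\tilde v|\,\sigma(|\tilde v|).
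\]
Its coefficients are bounded with all derivatives, uniformly in $\eps$.

\begin{lem}\label{transport}
Let $F(s,y,p)$ be real and bounded with all derivatives, uniformly in $\eps$. Let $\chi\succ\supp F(s,\cdot)$. Then, with $\Phi=\Phi^\xi_{sL}$,
\[
\frac{d}{ds}\,\E\,\langle\Phi,\Op(F)Z^\xi\Phi\rangle\doteq\E\,\langle\Phi,\Op(\mathcal L_fF)Z^\xi\Phi\rangle+O^*(\eta)\,\mathcal N_{sL}(\chi).
\]
\end{lem}

\noindent\emph{Proof.} We must compute the expectation of $L\,i[K^\xi,\Op(F)Z^\xi]$. All terms of the following expansions are supported in $\supp F$. The operator $\mathbf h$ does not contribute. The kinetic energy gives $\Op(\tilde v\cdot\nabla_yF)Z^\xi$ plus a symbol of size $\eps$, to which (\ref{local}) applies.

The coupling to atom $a$ gives
\[
i[w_a,\Op(F)Z^\xi]=\big(i[w_a,\Op(F)]\,Z_a+\Op(F)\,i[w_a,Z_a]\big)Z^{\xi\setminus a}.
\]
We have $Z_a=1+O(1/\nu)$ and $\eps\nu=O(1)$. Also $f_\nu(a/L)=f_\nu(y)+O(1/L)$ on the support of $w_a$. So the bracket has the symbol $\nu^{-1}q_a$, where
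\[
q(z,y,p)=-\eps\nu\,\nabla w(z)\cdot\nabla_pF-f_\nu(y)\,F\;i[w(z),\Pi],
\]
plus an error of size $\eta/\nu$ supported in $|x-a|\le1$. Since $\xi$ is regular, the sum of these errors over $a$ still has size $\eta/\nu$.

The remaining term is
\[
\eps\,i[\Op(r),\Op(F)]\,Z^\xi+\eps\Op(F)\,i[\Op(r),Z^\xi].
\]
Its first part has size $\eps^2$, because $F$ is scalar. Its second part has size $\eps/\nu$, because $r(x,p)$ acts on at most $|\log\eps|$ atoms. Both therefore have size $\eta/\nu$, and both are supported within distance $1$ of $\xi$.

Now use $L\varrho/\nu=1$. By Lemma \ref{average}(a) the errors contribute $O^*(\eta)\mathcal N_{sL}(\chi)$. By Lemma \ref{average}(b) the main terms contribute $\Op(n\bar q)Z^\xi$. Lemma \ref{cross}(a) identifies $n\bar q$ with the last two terms of $\mathcal L_fF$. \hfill$\square$

\medskip
For a random operator $A$ put
\[
\|A\|_{\E}^2=\|\E\,A^*A\|=\sup_{\|\phi\|=1}\E\,\|A\phi\|^2 .
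\]
This quantity does not change when $A$ is tensored with an identity. Estimates for it can therefore be applied to entangled states.

Let $U\subset\R^3$ be an open set containing all positions $y$ that occur in the sets $\Gamma_s$. Put $\xi_U=\xi\cap LU$ and $\mathcal G_t=J^{\xi_U}G_t^{\xi_U}$.

\begin{lem}\label{one}
\begin{description}
\item[(a)] If a cutoff $\chi$ vanishes on a neighbourhood of $\Gamma_s$ of fixed width, then $\|\Op(\chi)\mathcal G_{sL}\|_{\E}\doteq0$.
\item[(b)] $\|(i\partial_t-D^{\xi_U})\mathcal G_t\|_{\E}=O(\eps/L)$.
\item[(c)] $\|\E\,\mathcal G_{TL}^*Z^{\xi_U}\mathcal G_{TL}-\Op(\theta^2F_0)\|\to0$. Here
\[
F_0(y,p)=\exp\Big(-\int_{s_0}^Tn\,f_{\nu_0}\,|v|\,\sigma(|v|)\,ds\Big),
\]
and the integral is taken along the solution of (\ref{track}) that starts at $(y,p)\in\mathcal C$.
\end{description}
\end{lem}

\noindent\emph{Proof.} We first prove (a) with $G_t^\xi$ in place of $\mathcal G_t$. Given $m$, choose cutoffs $\chi_1,\dots,\chi_m$ which vanish near $\mathcal C$, equal $1$ outside a small neighbourhood of $\mathcal C$, and satisfy $\chi_j\succ\supp\chi_{j+1}$. Extend them to $s\ge s_0$ by solving $\mathcal L_0\chi_j=0$. This preserves the relations $\succ$. Initially $\mathcal N_{t_0}(\chi_j)\doteq0$.

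Apply Lemma \ref{transport} with $f=0$ and $F=\chi_{j+1}^2$. The difference $\Op(\chi_{j+1})^2-\Op(F)$ is controlled by (\ref{local}), and we obtain
\[
\sup_t\mathcal N_t(\chi_{j+1})\doteq O^*(\eta)\,\sup_t\mathcal N_t(\chi_j).
\]
Hence $\mathcal N_t(\chi_m)=O^*(\eta^{m-1})$. Since $\eps\nu\to\kappa$, the characteristics of $\mathcal L_0$ that start near $\mathcal C$ converge to the solutions of (\ref{track}). So we can arrange that $\chi_m\succ\supp\chi$ for small $\eps$. As $m$ is arbitrary, $\mathcal N_t(\chi)\doteq0$.

In particular $\Phi_t^\xi$ is negligible in mean square near the atoms outside $LU$. By the locality of $r$ and Duhamel's formula,
\[
\big\|G_t^\xi-G_t^{\xi_U}\otimes\zeta_0^{\otimes(\xi\setminus\xi_U)}\big\|_{\E}\doteq0 .
\]
The operator $J^{\xi_U}$ does not move supports, so (a) follows.

For (b), by Lemma \ref{decouple} it suffices to show that $(\omega-\tilde\omega)\Phi$ is negligible in mean square for $\Phi=G_t^{\xi_U}\phi$. There is a cutoff $\chi(p)$ vanishing near the sets $\Gamma_s$ with $|\omega-\tilde\omega|^2\le C\chi(p)(1+p^2)$. Hence
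\[
\|(\omega-\tilde\omega)\Phi\|^2\le C\|\chi(p)\Phi\|\,\|(1+p^2)\Phi\| .
\]
The first and second commutators of $p$ with $K^{\xi_U}$ are $O^*(\eps)$, so the last factor is $O^*(L^2)$. The other factor is negligible in mean square.

For (c), solve $\mathcal L_fF=0$ backwards from $F(T,\cdot)=1$. Lemma \ref{transport} with $\chi=1$ gives
\[
\E\,\langle\Phi_{TL}^\xi,Z^\xi\Phi_{TL}^\xi\rangle=\langle\Op(\theta)\phi,\Op(F(s_0,\cdot))\Op(\theta)\phi\rangle+O^*(\eta).
\]
This is uniform in $\phi$, so it holds in operator norm. Moreover $\theta^2F(s_0,\cdot)\to\theta^2F_0$ with all derivatives. Finally replace $G^\xi$ by $G^{\xi_U}$ as above and use $J^{\xi_U}=u(p)+o(1)$. \hfill$\square$

\subsection{Several particles: proof of Theorem \ref{main}}\label{several}

We may assume that $\xi$ is regular. We also write $u$ for $u(p_1)\otimes\dots\otimes u(p_N)$.

\medskip\noindent\emph{Before the chamber.} If $\psi$ is replaced by a compactly supported vector, the finite propagation speed of the Dirac equation shows that the gas has no effect up to time $t_0$, once $\eps$ is small. By density and the definition of $\Omega_+$,
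\[
\Psi_{t_0}=u\phi\otimes\zeta_0^{\otimes\xi}+o(1)
\]
uniformly in $\xi$, where $\phi=\exp\big(-is_0R\sum_j\omega(p_j)-i\log(s_0R)\,I(v(p))\big)u^*\psi_{\rm out}$. Suppose that $\widehat\psi_{\rm out}$ is smooth and has compact support away from the singularities of $I(v(k))$. Then $\|(y_i-s_0v(p_i))\phi\|=O(R^{-1}\log R)$. By density it follows, for every $\psi_{\rm out}$ and every fixed cutoff $b$ on the $N$-particle phase space, that
\begin{equation}\label{wigner}
\langle\phi,\Op(b)\phi\rangle\to\int b\big(s_0v(k),k\big)\,dP_\psi(k).
\end{equation}

\medskip\noindent\emph{Cells.} Let $\delta_0>0$. Choose a compact set of momenta with $P_\psi$-measure greater than $1-\delta_0$, on which the $k_i$ are nonzero, their directions are distinct, and no track stops in $[0,T]$. These three conditions are open. Constants $C$ may depend on this set, but not on the small number $\delta$ introduced next.

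Cover the set by the cubes of a grid of mesh $\delta$ that meet it. Shrink them slightly to disjoint compact cubes $Q^\alpha$, with centres $k^\alpha$ and total measure greater than $1-2\delta_0$. Choose product cutoffs $\theta^\alpha=\prod_i\theta_i^\alpha(y_i,p_i)$, with values in $[0,1]$, which equal $1$ on $\{(s_0v(k),k):k\in Q^\alpha\}$. We take their supports disjoint and of diameter at most $C\delta$. By (\ref{wigner}),
\begin{equation}\label{masses}
\|\Op(\theta^\alpha)\phi\|^2\to m_\alpha,\qquad
\limsup\Big\|\phi-\sum_\alpha\Op(\theta^\alpha)\phi\Big\|^2\le2\delta_0,
\end{equation}
where $m_\alpha\ge P_\psi(Q^\alpha)$ and $\sum_\alpha m_\alpha\le1$.

For small $\delta$ each $\supp\theta_i^\alpha$ is a cell. Put $y^\alpha(s)=(y_{k_i^\alpha}(s))_{i\le N}$. Let $U_i^\alpha$ be the $C\delta$-neighbourhood of the segment $[0,y_i^\alpha(T)]$, with $C$ large enough for Lemma \ref{one} to apply. Call the resulting operators $\mathcal G_{i,t}^\alpha$. For fixed $\alpha$, the sets $U_i^\alpha$ are disjoint inside the chamber. Thus the operators $\mathcal G_{i,t}^\alpha$, $i=1,\dots,N$, involve different atoms and are independent. Define
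\[
\Psi_t^\alpha=\exp\Big(-i\int_{s_0}^{t/L}I(y^\alpha(s))\,ds\Big)\,\big(\mathcal G_{1,t}^\alpha\otimes\dots\otimes\mathcal G_{N,t}^\alpha\big)\phi,
\]
with all other atoms in the state $\zeta_0$.

The flow of (\ref{track}) is injective. So by Lemma \ref{one}(a) the vectors $\Psi_t^\alpha$ are concentrated on disjoint compact sets of phase space. For $\alpha\ne\alpha'$ and any cutoff $g(y)$ this gives
\begin{equation}\label{orth}
\E\,|\langle\Psi_t^\alpha,g(y)Z^\xi\Psi_t^{\alpha'}\rangle|\doteq0 .
\end{equation}
The same holds with $Z^\xi$ replaced by $1$.

\medskip\noindent\emph{Comparison with the true evolution.} Insert $\Psi_t^\alpha$ into the rescaled equation (\ref{total}). We measure the defect in root mean square.

The one-particle defects are $O(\eps/L)$ by Lemma \ref{one}(b). The coupling of particle $i$ to the atoms outside $LU_i^\alpha$ is negligible by Lemma \ref{one}(a). That lemma also confines $\Psi_t^\alpha$ to $|y-y^\alpha(s)|\le C\delta$. In this region the rescaled potentials equal $L^{-1}(I(y)+o(1))$ by Condition A. Elsewhere they are $O(1/\eps)$ and act on a negligible vector.

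Let $\tilde I$ be a cutoff which agrees with $I$ near these regions. The defect of $\sum_\alpha\Psi_t^\alpha$ is then
\[
L^{-1}\sum_\alpha\big(I(y^\alpha(s))-\tilde I(y)\big)\Psi_t^\alpha+o(1/L).
\]
By (\ref{orth}) and (\ref{masses}) it is at most $(C\delta+o(1))/L$. Integration over $t\le TL$ gives
\begin{equation}\label{approx}
\limsup_{\eps\to0}\ \E\,\Big\|\Psi_{TL}-\sum_\alpha\Psi_{TL}^\alpha\Big\|\le\sqrt{2\delta_0}+C\delta .
\end{equation}

\medskip\noindent\emph{Proof of (i).} In $\Psi_{TL}^\alpha$ only atoms in $L\bigcup_iU_i^\alpha$ can be excited, and $|Y-y^\alpha(T)|\le C\delta$ up to a negligible part. If $\delta$ is small compared with $d$, the projection onto the complement of the event in (i) therefore makes each $\Psi_{TL}^\alpha$ negligible. Use (\ref{approx}), and let $\delta\to0$ and then $\delta_0\to0$.

\medskip\noindent\emph{Proof of (ii).} The left side of (ii) is $\langle\Psi_{TL},g(y)Z^\xi\Psi_{TL}\rangle$. By (\ref{approx}), (\ref{orth}) and Lemma \ref{one}(a) we may replace it by
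\[
\Xi=\sum_\alpha g(y^\alpha(T))\,\Xi_\alpha,\qquad\Xi_\alpha=\langle\Psi_{TL}^\alpha,Z^\xi\Psi_{TL}^\alpha\rangle .
\]
The mean absolute error vanishes when $\eps$, $\delta$ and $\delta_0$ tend to zero in this order. Independence, Lemma \ref{one}(c) and (\ref{wigner}) give
\[
\E\,\Xi_\alpha\to\int\theta^\alpha(s_0v(k),k)^2\,e^{-\sum_i\Lambda_{k_i}(f_{\nu_0})}\,dP_\psi(k).
\]
So $\E\,\Xi$ tends to the right side of (ii) in the same iterated limit.

It remains to bound the variance. The variable $\Xi_\alpha$ lies in $[0,m_\alpha+o(1)]$ and depends only on the atoms in $L\bigcup_iU_i^\alpha$. Hence $\Xi_\alpha$ and $\Xi_{\alpha'}$ are independent unless $|\hat k_i^\alpha-\hat k_j^{\alpha'}|\le C\delta$ for some $i,j$. It follows that
\[
\limsup_{\eps\to0}\operatorname{Var}\Xi\le\sup|g|^2\,(P_\psi\otimes P_\psi)\Big\{(k,k'):\min_{i,j}|\hat k_i-\hat k_j'|\le C\delta\Big\}.
\]
This tends to zero with $\delta$, which proves Theorem \ref{main}. \hfill$\square$

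\subsection{Proof of Theorem \ref{fas}}

Consider first one pair $(T,S)$, and write $E=E(T,S)$ and $A=A(T,S)$. We show that
\begin{equation}\label{single}
\|E\Psi_0\|^2\to P_\psi(A)
\end{equation}
in probability. A track keeps its initial velocity until it reaches the unit sphere. Hence $|y_k(T)|>1$ exactly when $|v(k)|>1/T$.

By Theorem \ref{main}(i), an excited atom with direction in $S$ implies, with probability tending to one, that some $Y_i$ satisfies $|Y_i|\ge1-d$ and $\operatorname{dist}(\hat Y_i,S)\le Cd$. Part (ii) with $f=0$ gives the limiting law of $Y$. Letting $d\to0$ we obtain the upper bound in (\ref{single}).

For the lower bound choose $f\ge0$ which is positive exactly on the part of $\{n>0\}$ over the interior of $S$. For every $j>0$,
\[
1-\|E\Psi_0\|^2\le\mathbf E_\xi\,e^{-\frac j\nu\sum_{y\in X}f(y)}\to\int e^{-j\sum_i\Lambda_{k_i}(f)}\,dP_\psi(k).
\]
By Lemma \ref{cross}(b), $\sum_i\Lambda_{k_i}(f)>0$ for almost all $k\in A$. Letting $j\to\infty$ proves (\ref{single}).

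Now split $\psi$ into $\psi'=\Omega_+1_A(p)\psi_{\rm out}$ and $\psi-\psi'$, and apply (\ref{single}) to both parts after normalization. In the limit $E$ fixes the first part and annihilates the second. Thus
\[
\big\|E\big(\psi\otimes\zeta_0^{\otimes\xi}\big)-\psi'\otimes\zeta_0^{\otimes\xi}\big\|\to0
\]
in probability. Applying this $m$ times gives the theorem. \hfill$\square$

\section{Appendix}

\subsection{Proof of Lemma \ref{cross}}

(a) Along the line $z=b+tv$, equation (\ref{passage}) and $[h,\Pi]=0$ give
\[
\frac{d}{dt}\langle\zeta,\Pi\zeta\rangle=\langle\zeta,i[w,\Pi]\zeta\rangle,\qquad
\frac{d}{dt}\langle\zeta,(h+w)\zeta\rangle=v\cdot\langle\zeta,\nabla w\,\zeta\rangle .
\]
Integrate with $d^3z=|v|\,dt\,d^2b$. This gives the first identity, and the component along $v$ of the second. By isotropy the second integral is invariant under rotations about $v$, so it has no other component.

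(b) Put $\lambda=1/|v|$. The vector $\zeta_b$ is obtained by solving $i\partial_l\zeta=\lambda(h+w(b+l\hat v))\zeta$ on $-1\le l\le1$. The Dyson series shows that $\sigma$ is real analytic in $\lambda\in\R$, with
\[
\sigma=\lambda^2\int\Big\|\int\Pi w(b+l\hat v)\zeta_0\,dl\Big\|^2d^2b+O(\lambda^3).
\]
By isotropy the coefficient of $\lambda^2$ does not depend on $\hat v$. If it vanished, all line integrals of $\Pi w(\cdot)\zeta_0$ would vanish, and so would this function. Hence $\sigma$ is not identically zero, and its zeros are isolated.

(c) The case $\kappa=0$ is clear. In the other case the lowest eigenvalue of $h+w(z)$ is simple and uniformly isolated. The adiabatic theorem \cite{Kato} gives $\|\Pi\zeta_b\|\le C|v|$, uniformly in $b$. Therefore $\gamma(|v|)\le C|v|^2$, and $p$ cannot reach $0$ in finite time. \hfill$\square$

\subsection{Proof of Lemma \ref{decouple}}

The class of local symbols is closed under products, under derivatives, and under commutators with $\mathbf h$. The last property holds because $[\mathbf h,W_i]=\sum_a[h,w^i]_a(x-a)$. Hence every term in the Moyal expansion of a product of local symbols is local. We drop all remainders of norm $O(\eps^{M+1})$, which is $O(\eps/L)$.

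Let $\mathsf u(p)$ be the Foldy--Wouthuysen matrix. It is unitary and bounded with all derivatives, its first two columns form $u(p)$, and $\mathsf u^*(\boldsymbol\alpha\cdot p+\beta)\mathsf u=\beta\omega$. Since $W$ does not act on the spin,
\begin{equation}\label{form}
\mathsf u^*D^\xi\mathsf u=\eps^{-1}\beta\omega+\mathbf h+W+\eps\Op(r_1)
\end{equation}
with $r_1$ local and Hermitian.

Consider an operator $D'$ of the form (\ref{form}). Suppose that its part anticommuting with $\beta$ is $\eps^j\Op(d)$, with $j\ge1$ and $d$ local and Hermitian. The operator
\[
B=\eps^{j+1}\Op\Big(\frac{\beta d}{2\omega}\Big)
\]
is anti-Hermitian. We have $[B,\eps^{-1}\beta\omega]=-\eps^j\Op(d)$ up to a local symbol with a factor $\eps^{j+1}$. All other commutators in the expansion of $e^BD'e^{-B}$ are local and carry at least a factor $\eps^{j+1}$. So $e^BD'e^{-B}$ is again of the form (\ref{form}), with $j$ replaced by $j+1$.

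After finitely many steps the part anticommuting with $\beta$ is $O(\eps^{M+1})$. Let $J^\xi$ be the restriction of $\mathsf u\,e^{-B_1}e^{-B_2}\cdots$ to the subspace $\beta=1$, and let $r$ be the upper block of the last local symbol. Expanding the exponentials shows that $J^\xi$ has the stated properties. \hfill$\square$

\subsection{Proof of Lemma \ref{short}}

Let $K_0=\tilde\omega/\eps+\mathbf h$ and $A_t=e^{-itK^\xi}e^{itK_0}$. Then
\[
i\partial_tA_t=A_t\,e^{-itK_0}(K^\xi-K_0)e^{itK_0}.
\]
Conjugation by $e^{it\mathbf h}$ does not change the norm of any derivative of a symbol. So for each $m$ the factor to the right of $A_t$ equals $\Op(q_t^0+\eps q_t^1)+O^*(\eps^m)$. Here $q_t^1$ is a symbol and
\[
q_t^0=\sum_{a\in\xi}\big(e^{-ith}w(x-a-t\tilde v)e^{ith}\big)_a .
\]

We look for $b_t=\sum_{j<m}\eps^jb_t^j$ with $b_0=1$. The Moyal expansion leads to
\[
i\partial_tb_t^0=b_t^0q_t^0,\qquad i\partial_tb_t^j=b_t^jq_t^0+g_t^j,
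\]
where $g^j$ is a finite sum of products of derivatives of $q^0$, $q^1$ and $b^0,\dots,b^{j-1}$.

The summands of $q_t^0$ act on different atoms. Therefore $b_t^0=\bigotimes_a\Theta_t(x-a,\tilde v)$. Near any point only $O(|\log\eps|)$ of these unitary factors differ from $1$, so $b_t^0$ is a symbol. By induction so is
\[
b_t^j=-i\int_0^tg_{t'}^j\,(b_{t'}^0)^*\,b_t^0\,dt' .
\]
Thus $\Op(b_t)$ solves the equation of $A_t$ up to $O^*(\eps^m)$. The evolution is unitary, so Duhamel's formula gives $A_t=\Op(b_t)+O^*(\eps^m)$. \hfill$\square$

\end{document}
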